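\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathfrak{F}_\infty}
\def\II{\mathfrak{I}_\infty}
\def\cH{\mathcal{H}}
\def\row{\mathfrak{row}}
\def\Des{\mathrm{Des}}
\def\Inc{\mathrm{Inc}}
\def\St{\mathrm{St}}
\def\dn{^{\downarrow}}
\def\up{^{\uparrow}}
\newcommand{\val}[1]{\langle #1\rangle}

\begin{document}
\title{Symplectic Hecke insertion, one diagonal at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg proved that the symplectic Hecke words of a fixed-point-free involution correspond bijectively to pairs of shifted tableaux. He deduced a positive rule for expanding shifted stable Grothendieck polynomials into $K$-theoretic Schur $P$-functions. We give a short, self-contained proof of both results. We insert a whole decreasing word at once, and move through the tableau by diagonals instead of by rows and columns. One local rule serves for every diagonal, and it is invertible because a nonempty finite set can be split at either its maximum or its minimum. The symplectic case needs just one further operation, which adds $2$ to the odd letters at the main diagonal.
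\end{abstract}

\section{Introduction}

\subsection{Hecke words}

Write $\mathfrak{S}_\infty$ for the group of permutations of $\PP=\{1,2,\dots\}$ generated by the transpositions $s_i=(i,i+1)$. Its $0$-Hecke ring has a $\ZZ$-basis $\{U_\pi:\pi\in\mathfrak{S}_\infty\}$. The generators $U_i=U_{s_i}$ act by $U_\pi U_i=U_{\pi s_i}$ if $\pi(i)<\pi(i+1)$ and by $U_\pi U_i=U_\pi$ otherwise. For a word $w=w_1\cdots w_n$ with letters in $\PP$, put $\ell(w)=n$ and $U(w)=U_{w_1}\cdots U_{w_n}$, and let $w^{\mathrm r}$ be the reversed word.

Let $\II$ consist of all $z\in\mathfrak{S}_\infty$ with $z^2=1$, and let $\FF$ be the set of $\mathfrak{S}_\infty$-conjugates of $\Theta=(1,2)(3,4)\cdots$. By work of Rains and Vazirani \cite{RV}, the formula
\[
N_zU_i=\begin{cases}
0&\text{if }z(i)=i+1,\\
N_{s_izs_i}&\text{if }z(i)<z(i+1),\\
N_z&\text{otherwise}
\end{cases}
\]
makes the free abelian group on $\{N_z:z\in\FF\}$ a right module for the $0$-Hecke ring.

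\begin{definition}
For $z\in\FF$, let $\cH(z)$ be the set of \emph{symplectic Hecke words} $w$, those with $N_\Theta U(w)=N_z$. For $z\in\II$, let $\cH(z)$ be the set of \emph{orthogonal Hecke words} $w$, those with $U(w^{\mathrm r})U(w)=U_z$. In either case, $\hat\ell(z)$ is the least length of a word in $\cH(z)$.
\end{definition}

Let $\Inc_z(\lambda)$ be the set of increasing shifted tableaux of shape $\lambda$ whose row reading words lie in $\cH(z)$. Our conventions for tableaux are in Section~\ref{tab-sect}. The purpose of this article is to give a short proof of the next theorem and of its companion, Theorem~\ref{gp-thm}.

\begin{theorem}[{See \cite[Theorems 1.4, 1.6, and 4.4]{M}}]\label{main-thm}
For each $z\in\FF\sqcup\II$, the set $\cH(z)$ is in bijection with the set of pairs $(P,Q)$ in which $P\in\Inc_z(\lambda)$ for some $\lambda$ and $Q$ is a standard shifted set-valued tableau of shape $\lambda$. One can choose the bijection $w\mapsto(P,Q)$ so that $|Q|=\ell(w)$ and $\Des(Q)=\Des(w)$.
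\end{theorem}

For such a bijection we have $\hat\ell(z)\le|\lambda|\le|Q|=\ell(w)$. The shortest words in $\cH(z)$ therefore correspond to the pairs in which $|\lambda|=\hat\ell(z)$ and each box of $Q$ has one entry.

The symplectic case is due to Marberg \cite{M}. The orthogonal case goes back to Patrias and Pylyavskyy \cite{PP}, together with \cite{HKPWZZ}. Both are shifted analogues of a theorem of Buch, Kresch, Shimozono, Tamvakis, and Yong \cite{BKSTY}.

\subsection{Stable Grothendieck polynomials}

Given an integer sequence $w=w_1\cdots w_n$, call $i=(i_1\le\dots\le i_n)\in\PP^n$ \emph{compatible} with $w$ if $i_k=i_{k+1}$ occurs only when $w_k>w_{k+1}$. For $z\in\FF\sqcup\II$ and a strict partition $\lambda$, set
\[
GP_z=\sum_{w\in\cH(z)}\ \sum_{i\text{ compatible with }w}\beta^{\ell(w)-\hat\ell(z)}x^i
\qquad\text{and}\qquad
GP_\lambda=\sum_Q\beta^{|Q|-|\lambda|}x^Q .
\]
Here $x^i=x_{i_1}\cdots x_{i_n}$, and $Q$ runs over the semistandard shifted set-valued tableaux of shape $\lambda$. The first series is written $GP_z^{\mathsf{Sp}}$ or $GP_z^{\mathsf O}$ in \cite{M}. The second is the $K$-theoretic Schur $P$-function of Ikeda and Naruse \cite{IN}.

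\begin{theorem}[{See \cite[Theorem 1.9]{M}}]\label{gp-thm}
If $z\in\FF\sqcup\II$, then $\bigsqcup_\lambda\Inc_z(\lambda)$ is finite and
\[
GP_z=\sum_\lambda|\Inc_z(\lambda)|\,\beta^{|\lambda|-\hat\ell(z)}\,GP_\lambda .
\]
\end{theorem}

\subsection{Insertion along diagonals}

The proof in \cite{M} inserts one letter at a time. It uses twelve kinds of forward transitions, thirteen kinds of inverse transitions, two notions of admissibility, and a description of $\cH(z)$ by generating relations. Theorem~\ref{gp-thm} then requires a comparison of bumping paths and a formula for $\omega(GP_\lambda)$. We know of no other proof of the symplectic case of Theorem~\ref{main-thm}. Later work on the related polynomials has used transition equations \cite{MP} and bumpless pipe dreams \cite{HW,MMY}.

We instead carry a whole set of letters through the tableau, inward to the main diagonal and then outward again. Three lemmas do the work. Crossing a diagonal is a bijection (Lemma~\ref{bij-lem}), it respects the Hecke relations (Lemma~\ref{word-lem}), and the set can be turned around at the main diagonal (Lemma~\ref{turn-lem}). Together they give a Pieri rule, from which both theorems follow. We use no outside results beyond the existence of the ring and module above.

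Several ingredients are borrowed. For a single letter, our local rule is a form of the bumping in \cite{BKSTY}, and the turn at the main diagonal comes from Sagan and Worley \cite{Sagan,Worley}. Reading by diagonals and adding $2$ to an odd letter both appear in \cite{M}. Updating each entry of a diagonal between the bounds set by its neighbors recalls the toggle description of RSK \cite{Pak,Hopkins}, although the map is different. Passing one factor through a product in small steps is familiar from Yang--Baxter arguments \cite{FK}. Finally, our encoding of recording tableaux is a version of the box-adding operators in \cite{FG,Buch}; see \cite{KN} for related formulas for $GP_\lambda$.

Section~\ref{prelim-sect} sets up notation. Section~\ref{ins-sect} constructs an explicit length-preserving bijection. In Section~\ref{var-sect} we obtain the descent condition by counting, and show as a supplement that the explicit bijection is the one in \cite{M}. Section~\ref{gp-sect} proves Theorem~\ref{gp-thm}.

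\section{Preliminaries}\label{prelim-sect}

Let $\NN=\PP\cup\{0\}$ and $[n]=\{1,\dots,n\}$. Intervals such as $(a,b)$ and $(a,b]$ are sets of integers, so they never contain $\infty$. For a finite set $A\subset\ZZ$, let $A\dn$ and $A\up$ list its elements in decreasing and increasing order. For an integer sequence $w$, let $\Des(w)=\{k:w_k>w_{k+1}\}$.

\subsection{Words}

Let $\equiv$ be the congruence on words generated by the $0$-Hecke relations
\[
ii\equiv i,\qquad iji\equiv jij\ \text{ for all }i,j,\qquad ij\equiv ji\ \text{ if }|i-j|>1.
\]
It is preserved by reversal. Put $\val w=N_\Theta U(w)$ in the symplectic case and $\val w=U(w^{\mathrm r})U(w)$ in the orthogonal case. Then $v\equiv w$ implies $\val v=\val w$, and $\val v=\val w$ implies $\val{vu}=\val{wu}$ for every word $u$. Direct calculation gives
\begin{align}
&\val{ij}=\val{ji}&&\text{(orthogonal case)},\label{o-eq}\\
&\val{iu}=0\text{ for odd }i,\qquad \val{i(i-1)}=\val{i(i+1)}\text{ for even }i&&\text{(symplectic case)}.\label{sp-eq}
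\end{align}

\begin{lemma}\label{finite-lem}
Only finitely many letters occur in the words of $\cH(z)$. Hence $\bigsqcup_\lambda\Inc_z(\lambda)$ is finite.
\end{lemma}

\begin{proof}
Follow the permutation $y$ indexing $\val v$ as $v$ runs through the prefixes of $w\in\cH(z)$. Just after a letter $m$ we have $y(m)>y(m+1)$, so $y([m])\ne[m]$. Other letters do not affect whether $y([m])=[m]$. Thus $z([m])\neq[m]$ for each letter $m$ of $w$. This bounds all letters in the orthogonal case, and the even letters in the symplectic case. In the latter case each odd letter differs by $1$ from some even letter of $w$, since otherwise it commutes to the front, contrary to \eqref{sp-eq}.
\end{proof}

\subsection{Tableaux}\label{tab-sect}

Order $\Delta=\{(i,j):1\le i\le j\}$ componentwise. A \emph{shape} is a finite order ideal $\lambda\subset\Delta$, which we identify with the strict partition given by its row lengths. Position $(i,j)$ lies in row $i$, column $j$, and \emph{diagonal} $j-i$. Rows are drawn from bottom to top.

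An \emph{increasing shifted tableau} is a strictly increasing map $T:\lambda\to\PP$. Its row reading word $\row(T)$ lists the rows from last to first, each from left to right. Let $D_d$ be the set of entries on diagonal $d$. These differ pairwise by at least $2$, so up to $\equiv$ we may treat $D_d$ as a word.

\begin{lemma}\label{diag-lem}
We have $\row(T)\equiv D_0D_1D_2\cdots$.
\end{lemma}

\begin{proof}
The two words can list a pair of boxes in opposite orders only if the boxes are $(i,j)$ and $(k,l)$ with $i<k$ and $j<l$. Then $T_{ij}<T_{il}<T_{kl}$, so the two letters commute.
\end{proof}

A \emph{semistandard shifted set-valued tableau} $Q$ fills a shape with nonempty finite subsets of $\{1'<1<2'<2<\cdots\}$ so that $\max Q_b\le\min Q_c$ whenever $b<c$. No primed letter may repeat in a row or lie on diagonal $0$, and no unprimed letter may repeat in a column. Let $|Q|$ be the total number of entries, and let $x^Q$ have a factor $x_k$ for each entry $k$ or $k'$.

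We call $Q$ \emph{standard} if its entries are $1,\dots,|Q|$ when primes are ignored. In that case $k\in\Des(Q)$ means one of the following: $Q$ contains $k$ and $(k+1)'$; it contains $k+1$ in a later row than $k$; or it contains $(k+1)'$ in a later column than $k'$.

\subsection{Walks}

A \emph{corner} of $\lambda$ is a position $c\in\Delta$ for which $\lambda\cup\{c\}$ and $\lambda\setminus\{c\}$ are both shapes. It may or may not belong to $\lambda$, and each diagonal has at most one. If $d\in\ZZ$ and $\lambda$ has a corner $c$ on diagonal $|d|$, set $\lambda*d=\lambda\cup\{c\}$. Otherwise $\lambda*d$ is undefined. For an integer sequence $r=r_1\cdots r_n$, let $\lambda*r=(\cdots(\lambda*r_1)\cdots)*r_n$.

We call $r$ a \emph{walk to $\lambda$} if $\varnothing*r=\lambda$. Given a walk, form $Q_r$ by writing $k$ in the corner used at step $k$, with a prime if $r_k<0$.

\begin{lemma}\label{walk-lem}
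The map $r\mapsto Q_r$ is a bijection from walks to $\lambda$ to standard shifted set-valued tableaux of shape $\lambda$. It satisfies $|Q_r|=\ell(r)$ and $\Des(Q_r)=\Des(r)$.
\end{lemma}

\begin{proof}
The standard tableaux with $n$ entries arise, each exactly once, by writing $n$ or $n'$ in a corner of one with $n-1$ entries, with no prime on diagonal $0$. This gives the bijection.

Suppose steps $k$ and $k+1$ use distinct boxes $(i,j)$ and $(p,q)$. We cannot have $(p,q)<(i,j)$. Nor can we have $i<p$ and $j<q$, as no entry would fit in box $(i,q)$. So from step $k$ to step $k+1$,
\begin{equation}\label{move-eq}
\begin{aligned}
\text{the row increases}&\iff|r_{k+1}|<|r_k|,\\
\text{the column increases}&\iff|r_{k+1}|>|r_k|.
\end{aligned}
\end{equation}
This also holds when the boxes coincide, and it shows that $\Des(Q_r)=\Des(r)$.
\end{proof}

\section{Diagonal insertion}\label{ins-sect}

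\subsection{Transitions}

Extend an increasing shifted tableau $T$ of shape $\lambda$ to an array on $\NN\times\NN$ by setting
\[
T_{0j}=0,\qquad T_{ij}=\infty\ \text{ for }(i,j)\in\Delta\setminus\lambda,\qquad T_{ji}=T_{ij}.
\]
Rows and columns of this array increase strictly, apart from repetitions of $0$ and $\infty$. Put $D_{-d}=D_d$.

\begin{definition}
Let $d\in\ZZ$. A \emph{$d$-state} is a pair $(T,S)$, where $T$ is an increasing shifted tableau and $S$ is a finite subset of $\bigcup_{j-i=d}(T_{ij},T_{i+1,j}]$. Its \emph{word} is obtained from $D_0D_1D_2\cdots$ by replacing the factor $D_{|d|}$ with
\[
(S\cup D_d)\dn\ \text{ if }d>0,\qquad\qquad (S\cup D_d)\up\ \text{ if }d\le0.
\]
Let $\St_d(\lambda,m)$ be the set of $d$-states in which $T$ has shape $\lambda$ and $|S|=m$. This set is empty if $m<0$ or $\lambda$ is undefined.
\end{definition}

The set $S$ holds the letters still in transit. If $d>|\lambda|$, then $S$ is an arbitrary finite subset of $\PP$ and the word is congruent to $\row(T)S\dn$. If $d<-|\lambda|$, then $S$ is empty and the word is congruent to $\row(T)$. We pass from one extreme to the other by lowering $d$.

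Fix $d$. Let $t_0=0,t_1,t_2,\dots$ be the entries on diagonal $d$ of the array. Let $p_k$ be the entry to the right of $t_k$, and let $q_k$ be the entry above it. For $k\ge1$ define $a_k$ and $b_k$ as shown:
\[
\begin{array}{ccc}
&q_k&\\
q_{k-1}&t_k&p_k\\
&p_{k-1}&
\end{array}
\qquad\qquad
a_k=\max(p_{k-1},q_{k-1}),\qquad b_k=\min(p_k,q_k).
\]
These numbers do not depend on the entries on diagonals $\pm d$. If $b_k<\infty$, then $t_k$ may be any element of $(a_k,b_k)$. If $a_k=\infty$, then $t_k=\infty$. The remaining case $a_k<b_k=\infty$ occurs exactly when the position of $t_k$, or its mirror image, is a corner. Then $t_k$ may be $\infty$ or any element of $(a_k,\infty)$.

\begin{definition}\label{tau-def}
Given a $(d+1)$-state $(T,S)$, let
\[
K=\bigl(S\cup D_d\cup\{b_k:t_k\in S\}\bigr)\setminus\{\infty\}.
\]
Form $\tilde T$ by replacing each $t_k$ with $k\geq1$, and its mirror image, by $\tilde t_k=\min\bigl(K\cap(a_k,b_k)\bigr)$, where $\min\varnothing=\infty$. Let $\tilde S=K\setminus\{\tilde t_1,\tilde t_2,\dots\}$, and define $\tau_d(T,S)=(\tilde T,\tilde S)$.
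\end{definition}

In other words, we pool $S$ with the diagonal, raise the second copy of any repeated letter $t_k$ to $b_k$, and let each position take the smallest letter that fits.

\begin{lemma}\label{bij-lem}
The map $\tau_d$ is a bijection $\St_{d+1}(\lambda,m)\to\St_d(\lambda,m)\sqcup\St_d(\lambda*d,m-1)$.
\end{lemma}

\begin{proof}
Fix the entries off diagonals $\pm d$, and let $F=\bigcup_{k\ge0}(p_k,q_k]$. The intervals $(a_k,b_k]$ are disjoint from each other and from $F$. Since $\min(p_0,q_0)=0$, the letters allowed in $S$ for a $(d+1)$-state and for a $d$-state are, respectively,
\[
\bigcup_{k\ge1}(p_{k-1},t_k]=F\sqcup\bigsqcup_{k\ge1}(a_k,t_k]
\qquad\text{and}\qquad
\bigcup_{k\ge0}(t_k,q_k]=F\sqcup\bigsqcup_{k\ge1}(t_k,b_k].
\]
The map $\tau_d$ leaves $S\cap F$ alone and acts on each interval $(a_k,b_k]$ separately. Fix $k$ with $a_k<\infty$ and drop the subscript. Let $X$, $Y$, $\tilde X$ be the intersections of $S$, $K$, $\tilde S$ with $(a,b]$. We must match the inputs $(t,X)$, where $X\subset(a,t]$, with the outputs $(\tilde t,\tilde X)$, where $\tilde X\subset(\tilde t,b]$.

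Suppose $b<\infty$. Inputs and outputs each correspond bijectively to the sets $Y\subset(a,b]$ that meet $(a,b)$, by
\[
t=\max(Y\setminus\{b\}),\quad X=Y\setminus\{\max Y\}
\qquad\text{and}\qquad
\tilde t=\min Y,\quad\tilde X=Y\setminus\{\min Y\}.
\]
So the local map is a bijection with $|\tilde X|=|X|$.

Suppose $b=\infty$, so that we are at the corner. The outputs with $\tilde t<\infty$ correspond in the same way to the nonempty finite sets $Y\subset(a,\infty)$.
\begin{itemize}
\item If the corner is in $\lambda$, then $\lambda*d=\lambda$. Each such $Y$ comes from exactly two inputs, namely $t=\max Y$ with $X=Y\setminus\{t\}$ or with $X=Y$. The first has $|\tilde X|=|X|$ and the second has $|\tilde X|=|X|-1$.
\item If the corner is not in $\lambda$, then $t=\infty$ and $Y=X$. Nothing changes when $X$ is empty. Otherwise the shape becomes $\lambda*d$ and $|\tilde X|=|X|-1$.
\end{itemize}
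In both cases the two alternatives give the two parts of the disjoint union.
\end{proof}

\subsection{Hecke equivalence}

The word of a $0$-state is $(S\cup D_0)\up D_1D_2\cdots$. Call $(S\cup D_0)\dn D_1D_2\cdots$ its \emph{incoming word}.

\begin{lemma}\label{word-lem}
The word of a $(d+1)$-state $(T,S)$ is congruent to the word of $\tau_d(T,S)$ if $d\ne0$, and to the incoming word of $\tau_d(T,S)$ if $d=0$.
\end{lemma}

\begin{proof}
Define $L$ in the same way as $K$, but with $p_k$ in place of $b_k$. We claim that
\begin{align}
D_d\,(S\cup D_{d+1})\dn&\equiv L\dn D_{d+1},\label{A-eq}\\
D_{d-1}\,L\dn D_{d+1}&\equiv D_{d-1}\,K\dn D_{d+1}.\label{B-eq}
\end{align}
Since $K$ is the union of $\tilde S$ and the new diagonal, these congruences prove the lemma for $d>0$, and their reversals prove it for $d<0$. For $d=0$ we have $p_k=q_k$, so $L=K$ and \eqref{A-eq} suffices.

To prove \eqref{A-eq}, treat $0$ and $\infty$ as empty words. Let $Z_k=(S\cap(p_{k-1},t_k))\dn$, and let $\epsilon_k$ be $1$ if $t_k\in S$ and $0$ otherwise. Because $S\subset\bigcup_k(p_{k-1},t_k]$, we have
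\[
(S\cup D_{d+1})\dn=\cdots(p_2t_2^{\epsilon_2}Z_2)(p_1t_1^{\epsilon_1}Z_1)\,p_0
\qquad\text{and}\qquad
L\dn=\cdots(p_2^{\epsilon_2}t_2Z_2)(p_1^{\epsilon_1}t_1Z_1).
\]
Now $t_k$ commutes with all letters greater than $p_k$, and $p_k$ commutes with all letters less than $t_k$. The two sides of \eqref{A-eq} are therefore congruent to
\[
\cdots(t_2p_2t_2^{\epsilon_2}Z_2)(t_1p_1t_1^{\epsilon_1}Z_1)\,p_0
\qquad\text{and}\qquad
\cdots(p_2^{\epsilon_2}t_2p_2Z_2)(p_1^{\epsilon_1}t_1p_1Z_1)\,p_0 .
\]
These agree factor by factor, since $tpt\equiv ptp$. When $p=\infty$ this relation reads $tt\equiv t$.

For \eqref{B-eq}, note that $K$ and $L$ differ only through the indices $k$ with $t_k\in S$ and $q_k<p_k$. For such $k$ we have $K\cap(t_k,p_k]=\{q_k\}$ and $L\cap(t_k,p_k]\subset\{p_k\}$. Thus $q_k+1\notin K$, so $q_k$ commutes leftward out of $K\dn$ and is absorbed by its copy in $D_{d-1}$. Likewise, if $p_k$ is finite then $p_k-1\notin L$, so $p_k$ commutes rightward out of $L\dn$ and is absorbed by its copy in $D_{d+1}$. After these deletions the two sides are equal.
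\end{proof}

\subsection{The main diagonal}

So far we have used only the relation $\equiv$. The next lemma is the one place in the construction where the orthogonal and symplectic cases differ. Fix $z\in\FF\sqcup\II$, and let $\St_d^z(\lambda,m)$ consist of the states in $\St_d(\lambda,m)$ whose words lie in $\cH(z)$.

\begin{lemma}\label{turn-lem}
There is an explicit bijection $\rho$ from the set of states in $\St_0(\lambda,m)$ whose incoming words lie in $\cH(z)$ to the set $\St_0^z(\lambda,m)$.
\end{lemma}

\begin{proof}
Fix $D_1,D_2,\dots$ and put $u=D_1D_2\cdots$. Call the maximal intervals of $\PP\setminus D_1$ \emph{gaps}. A $0$-state with these diagonals is determined by $K=S\cup D_0$, because $D_0$ consists of the least element of $K$ in each gap that $K$ meets. Every finite set $K\subset\PP$ meeting all bounded gaps arises in this way. It is thus enough to find a bijection
\begin{equation}\label{turn-eq}
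\{K:K\dn u\in\cH(z)\}\longrightarrow\{K:K\up u\in\cH(z)\}
\end{equation}
that preserves both $|K|$ and the set of gaps that $K$ meets.

In the orthogonal case we take the identity. Indeed, if $K\dn=ijv$ for letters $i,j$ and a word $v$, then $\val{ijv}=\val{jiv}=\val{jvi}$ by \eqref{o-eq}. So $\val{K\dn}=\val{K\up}$ by induction.

In the symplectic case we take $K\mapsto K^+$, which adds $2$ to each odd element. We first show that for each odd $k\in K$,
\begin{equation}\label{odd-eq}
\val{K\dn u}\ne0\ \Longrightarrow\ k+1\in K\setminus D_1,
\qquad\qquad
\val{K\up u}\ne0\ \Longrightarrow\ k-1\in K\setminus D_1.
\end{equation}
If $k+1\notin K$, then $k$ commutes to the front of $K\dn u$. If $k+1\in K\cap D_1$, then its copy in $D_1$ commutes leftward to create the factor $(k+1)k(k+1)\equiv k(k+1)k$, and again a letter $k$ commutes to the front. Either way $\val{K\dn u}=0$ by \eqref{sp-eq}. The same argument with $k-1$ gives the second implication.

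Every set on the left of \eqref{turn-eq} is therefore a disjoint union of blocks $\{i\}$ and $\{i-1,i\}$ with $i$ even. Every set on the right is a disjoint union of blocks $\{i\}$ and $\{i,i+1\}$ with $i$ even. The map $K\mapsto K^+$ is a size-preserving bijection between all finite unions of these two kinds. If $B$ is the highest block of $K$ and $J=K\setminus B$, then \eqref{sp-eq}, commutation, and induction give
\[
\val{K\dn}=\val{B\dn J\dn}=\val{(B^+)\up J\dn}=\val{J\dn(B^+)\up}=\val{(J^+)\up(B^+)\up}=\val{(K^+)\up}.
\]
So $K\mapsto K^+$ restricts to a bijection \eqref{turn-eq}. By \eqref{odd-eq}, a set on either side meets a gap only if it has an even element in that gap. As $K$ and $K^+$ have the same even elements, they meet the same gaps.
\end{proof}

\subsection{Insertion and recording tableaux}

The three lemmas combine to give a Pieri rule.

\begin{proposition}\label{pieri-prop}
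Fix a shape $\lambda$ and $m\in\NN$. There is an explicit bijection between
\begin{itemize}
\item pairs $(T,S)$, where $T$ is an increasing shifted tableau of shape $\lambda$, the set $S\subset\PP$ has size $m$, and $\row(T)S\dn\in\cH(z)$; and
\item pairs $(P,R)$, where $R\subset\ZZ$ has size $m$, the shape $\lambda*R\dn$ is defined, and $P\in\Inc_z(\lambda*R\dn)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas~\ref{bij-lem}, \ref{word-lem}, and \ref{turn-lem}, the maps $\tau_d$ for $d\ne0$ and $\rho\circ\tau_0$ for $d=0$ are bijections
\[
\St^z_{d+1}(\mu,l)\longrightarrow\St^z_d(\mu,l)\sqcup\St^z_d(\mu*d,l-1)
\]
for all $\mu$ and $l$. Choose $M>|\lambda|+m$ and apply these maps for $d=M-1,M-2,\dots,-M$. Let $R$ be the set of indices $d$ at which $|S|$ drops. The composite is a bijection
\[
\St^z_M(\lambda,m)\longrightarrow\bigsqcup_{|R|\le m}\St^z_{-M}(\lambda*R\dn,\,m-|R|).
\]
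Every shape $\lambda*R\dn$ with $|R|\le m$ has fewer than $M$ boxes, so the range of $d$ excludes no $R$, and the terms with $|R|<m$ are empty. By Lemma~\ref{diag-lem}, the two sides are the sets in the statement.
\end{proof}

\begin{example}
We list the rows of a tableau starting with the first. In the symplectic case, inserting $S=\{1,2,4\}$ into $T=235/4$ proceeds as follows:
\[
\begin{array}{r|l|l|l}
d&K&\text{new }T&\text{new }S\\ \hline
2&\{1,2,4,5\}&234/4&\{1,2,5\}\\
1&\{1,2,3,5\}&234/45&\{1,2\}\\
0&\{1,2,3,4\}\mapsto\{2,3,4,5\}&234/45&\{3,5\}\\
-1&\{3,4,5\}&234/45&\{4\}\\
-2&\{4,5\}&234/45&\{5\}\\
-3&\{5\}&2345/45&\varnothing
\end{array}
\]
Thus $P=2345/45$ and $R=\{1,-1,-3\}$.
\end{example}

\begin{theorem}\label{factor-thm}
Let $z\in\FF\sqcup\II$ and $m_1,\dots,m_n\in\NN$. There is an explicit bijection between
\begin{itemize}
\item tuples $(S_1,\dots,S_n)$ with $S_i\subset\PP$, $|S_i|=m_i$, and $S_1\dn\cdots S_n\dn\in\cH(z)$; and
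\item tuples $(P,R_1,\dots,R_n)$ with $R_i\subset\ZZ$ and $|R_i|=m_i$, such that $R_1\dn\cdots R_n\dn$ is a walk to some shape $\lambda$ and $P\in\Inc_z(\lambda)$.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $n$, for all $z$ at once. The case $n=0$ is trivial. Any prefix of a word in $\cH(z)$ lies in $\cH(y)$ for a unique $y$ of the same type as $z$. By induction we may therefore exchange $(S_1,\dots,S_{n-1})$ for a tuple $(T,R_1,\dots,R_{n-1})$ with $\val{\row(T)}=\val{S_1\dn\cdots S_{n-1}\dn}$. The remaining condition is $\row(T)S_n\dn\in\cH(z)$, and Proposition~\ref{pieri-prop} exchanges $(T,S_n)$ for $(P,R_n)$.
\end{proof}

When every $m_i$ is $1$, the theorem sends a word $w\in\cH(z)$ to a tableau $P$ and a walk $r$. Put $P(w)=P$ and $Q(w)=Q_r$. By Lemma~\ref{walk-lem}, the map $w\mapsto(P(w),Q(w))$ is a length-preserving bijection between the two sets in Theorem~\ref{main-thm}.

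\section{Variations}\label{var-sect}

\subsection{Descents}

The other choices of $m_1,m_2,\dots$ account for descents.

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Fix $n$. By Lemma~\ref{finite-lem}, there are finitely many $w\in\cH(z)$ of length $n$ and finitely many pairs $(P,Q)$ with $|Q|=n$. Let $I\subset[n-1]$, and cut each sequence of length $n$ after every position outside $I$. The pieces are all strictly decreasing exactly when the descent set contains $I$. Apply Theorem~\ref{factor-thm} to the lengths of the pieces, and then Lemma~\ref{walk-lem}. This shows that there are as many words with $\Des(w)\supset I$ as pairs with $\Des(Q)\supset I$. By inclusion--exclusion, there are as many words with $\Des(w)=I$ as pairs with $\Des(Q)=I$. Matching these sets for all $n$ and $I$ proves the theorem.
\end{proof}

This argument produces a descent-preserving bijection by counting. It does not reprove the fact \cite[Theorem 4.4]{M} that the particular map $w\mapsto(P(w),Q(w))$ is one.

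\subsection{Inserting a single letter}

Neither main theorem depends on this subsection. We include it to identify our explicit bijection with the symplectic Hecke insertion of \cite[\S3.1 and \S3.4]{M}, which runs as follows.

A \emph{line} is a row or column of a shifted tableau, and the process starts in row $1$. To insert $x$ into a line, find the first position $c$ whose entry $y$ exceeds $x$, counting the first vacant position as $\infty$. Place $x$ at $c$ if this leaves an increasing shifted tableau. If $y<\infty$, pass $y$ to the next line of the same kind. There are two exceptions when the line is row $i$ and $y<\infty$.
\begin{itemize}
\item If $c=(i,i)$, then the next line is column $i+1$. If in addition $x$ and $y$ have opposite parity, then $x$ is not placed and the letter passed on is $y+1$.
\item If $c=(i,i+1)$, row $i+1$ is empty, and $x$ is not placed, then the next line is column $i+1$.
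\end{itemize}
If $y=\infty$, then the process stops and the recording tableau gains an entry, primed when the line is a column. This entry goes in $c$ if $x$ was placed. Otherwise it goes in the last box of the column before $c$ (when the line is a row) or of the row before $c$ (when the line is a column).

\begin{proposition}
For $z\in\FF$ and $w\in\cH(z)$, this algorithm produces $(P(w),Q(w))$.
\end{proposition}

\begin{proof}
Consider a $(d+1)$-state $(T,\{x\})$ whose word is a symplectic Hecke word. Let $(i,j)$ be the position on diagonal $d$ with $T_{i-1,j}<x\le T_{ij}$. Attach to the state the instruction to insert $x$ into row $i$ if $d\ge0$, and into column $i$ if $d<0$. Either line is part of row $i$ of the extended array. For large $d$ the line is row $1$. It suffices to check that our next step either finishes as the instruction does, or yields an instruction with the same final outcome.

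Write $t=T_{ij}$, $p=T_{i,j+1}$, and $q=T_{i+1,j}$. If $d=0$, then each element of $D_0$ is the largest element of $K$ in its gap, and so is even by \eqref{odd-eq}.
\begin{enumerate}
\item[(a)] If $x\le T_{i,j-1}$, then $d\ne0$ and the instruction does not change.
\item[(b)] If $T_{i,j-1}<x<t$, then both procedures place $x$, and either pass on $t$ or stop when $t=\infty$. The exception is when $d=0$ and $x$ is odd. Then $t=x+1$ by \eqref{odd-eq}, and both leave $T$ alone and pass $t+1$ to column $i+1$.
\item[(c)] If $x=t$ and $p=\infty$, then the instruction records at the last finite entry in column $j$ of the array. If $q=\infty$, so do we. Otherwise $d\ne0$ and we pass $q$ to the next line, which has the same outcome.
\item[(d)] If $x=t$, $p<\infty$, and $d\ne0$, then the instruction passes on $p$ and we pass on $\min(p,q)$. When $q<p$ this makes no difference, since either letter selects position $(i+1,j+1)$ and cannot be placed there.
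\item[(e)] Suppose $x=t$, $p<\infty$, and $d=0$. If $p$ is odd, then $T_{i+1,i+1}=p+1$ by \eqref{odd-eq}, and both procedures end up passing $p+2$ to column $i+2$. If $p$ is even, then we pass it to column $i+1$. The instruction does the same when row $i+1$ is empty. Otherwise it passes $p$ to row $i+1$, and both routes then pass $T_{i+1,i+1}$ to column $i+2$.\qedhere
\end{enumerate}
\end{proof}

\section{Stable Grothendieck polynomials}\label{gp-sect}

It remains to write $GP_\lambda$ as a sum over walks.

\begin{lemma}\label{gp-lem}
We have $GP_\lambda=\sum_{(r,i)}\beta^{\ell(r)-|\lambda|}x^i$, where $r$ runs over the walks to $\lambda$ and $i$ runs over the sequences compatible with $r$.
\end{lemma}

\begin{proof}
Standardize a semistandard tableau by renumbering its entries $1,\dots,n$ in increasing order and keeping the primes. Ties between primed letters are broken by increasing row, and ties between unprimed letters by increasing column.

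The tableaux that standardize to $Q_r$ are obtained by replacing each $k$ with $i_k$, keeping the primes, for a sequence $i_1\le\dots\le i_n$. Here $i_k=i_{k+1}$ is allowed in exactly three cases: $k$ is primed and $k+1$ is not; both are primed and the row increases; or neither is primed and the column increases. By \eqref{move-eq}, one of these holds if and only if $r_k<r_{k+1}$. So the allowed sequences are those compatible with $-r$. The lemma follows because $r\mapsto-r$ permutes the walks to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gp-thm}]
Finiteness is Lemma~\ref{finite-lem}. A compatible sequence $i$ with $x^i=x_1^{m_1}\cdots x_n^{m_n}$ amounts to a factorization into strictly decreasing pieces of lengths $m_1,\dots,m_n$. Hence Theorem~\ref{factor-thm} and Lemma~\ref{gp-lem} give
\[
\beta^{\hat\ell(z)}GP_z
=\sum_\lambda|\Inc_z(\lambda)|\sum_{(r,i)}\beta^{\ell(r)}x^i
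=\sum_\lambda|\Inc_z(\lambda)|\,\beta^{|\lambda|}\,GP_\lambda .\qedhere
\]
\end{proof}

\end{document}
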